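\documentclass[12pt]{article}
\usepackage{amsthm,amsmath,amsfonts,amssymb}
\usepackage[a4paper,vmargin={3cm,3cm},hmargin={2.5cm,2.5cm}]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}[theorem]{Assumption}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Var}{\mathbb{V}\mathrm{ar}}
\newcommand{\Cov}{\mathbb{C}\mathrm{ov}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Po}{\mathcal{P}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\dk}{d_{\mathrm K}}
\def\1{\mathbf{1}}
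\DeclareMathOperator{\dv}{div}

\begin{document}

\title{\bf On the giant component of random geometric graphs with smooth densities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $R_n$ be the number of vertices outside the giant component of the geometric graph with distance parameter $r_n$ on $n$ independent points with density $f$ in $\R^d$, $d\ge2$. In the known central limit theorems for $R_n$, the density is bounded away from zero on its support, and the variance has the same order as the mean. We show that this relation fails for smooth densities on $\R^d$, such as the Gaussian. In every dimension $\Var[R_n]/\E[R_n]\to\infty$, both in the thermodynamic limit and in the dense limit. The excess comes from the surface on which the local intensity is critical for percolation. For $d=2$ we find the exact order: the ratio is comparable to $\pi_1(\ell_n)^2/\pi_4(\ell_n)$, where $\pi_j$ is the critical $j$-arm probability and $\ell_n$ is the width of the critical zone. It grows at least as a power of $n$. We prove a central limit theorem for $R_n$ on this larger scale, with a polynomial rate, for binomial and for Poisson input.
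\end{abstract}

\tableofcontents

\section{Introduction}

For finite $\X\subset\R^d$ and $r>0$, the geometric graph $G(\X,r)$ joins two points of $\X$ when their Euclidean distance is at most $r$. Its components are the single linkage clusters of $\X$, and as $r$ varies they determine the persistent homology of $\X$ in degree zero. We take $\X$ to be a sample $\X_n$ of size $n$ from a density $f$, or its Poisson version $\Po_n$, and $r=r_n$. We study the number of vertices outside the largest component, denoted $R_n$ for $\X_n$ and $R'_n$ for $\Po_n$.

In the \emph{thermodynamic limit} $nr_n^d\to a$, the law of large numbers for $R_n$ is known for general densities \cite[Chapter 11]{Pen03}. Its fluctuations are known for uniform points in a cube: at supercritical intensities they are Gaussian, with variance of order $n$ \cite[Chapters 10 and 11]{Pen03}. Penrose and Yang \cite{PY} treated the \emph{dense limit} $nr_n^d\to\infty$, for densities bounded away from zero on a compact domain. They showed that $R_n$ is dominated by isolated vertices, and that it is asymptotically normal with variance asymptotic to its mean (for $d=2$, with Poisson input).

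Neither result applies to a Gaussian sample, or to any density that is continuous on all of $\R^d$. Such a density takes arbitrarily small values. So whenever there is a giant component, there is also a surface on which the local intensity $nr_n^df$ equals the critical intensity $\la_c$ of continuum percolation with unit connection distance. We call this surface the \emph{front}. In the dense limit it moves out into the tails of $f$, but it does not disappear.

We show that the front, although it carries a vanishing proportion of the vertices counted by $R_n$, changes the order of the fluctuations. Here are our results for a Gaussian sample.

\begin{theorem}[Basic results for the Gaussian case]\label{t:basic}
Let $d\ge2$ and let $f$ be the standard normal density on $\R^d$. Suppose that $nr_n^d\to a\in((2\pi)^{d/2}\la_c,\infty]$ and that $r_n=O(n^{-\delta})$ for some $\delta>0$. Let $\xi_n$ be $R_n$ or $R'_n$.

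(a) $\Var[\xi_n]/\E[\xi_n]\to\infty$.

(b) If $d=2$, then $\E[\xi_n]$ is of order $r_n^{-2}$, while $\Var[\xi_n]\ge r_n^{-2-c}$ for some $c>0$ and all large $n$. Moreover $(\xi_n-\E[\xi_n])/\sqrt{\Var[\xi_n]}$ converges in distribution to $N(0,1)$.
\end{theorem}

Section \ref{s:results} gives the exact order of the variance in (b) and a rate of convergence, and allows more general densities.

In the usual limit theory for non-uniform samples, the limiting variance is an integral of the variances for homogeneous processes; see for example \cite{Trinh}. That theory rests on stabilization and moment bounds which are uniform over the intensities that occur. No such bounds are available for the giant component near $\la_c$.

The closest earlier work on a front concerns gradient percolation on lattices, introduced by Sapoval, Rosso and Gouyet \cite{SRG}. Nolin \cite{Nolin} determined the width and the length of the boundary of the spanning cluster on the triangular lattice, and our scale $\ell_n$ is the analogue of his width. We do not know of earlier results on the fluctuations of the mass of that cluster, or of $R_n$, in the presence of a front.

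For $d\ge3$ we do not determine the order of the variance or the limit law. Our proof of (a) uses no information about the critical phase, not even the absence of percolation at $\la_c$. An index of notation is given in the appendix.

\section{Statement of results}\label{s:results}

Let $d\ge2$, and let $X_1,X_2,\ldots$ be independent with density $f$. Set $\X_n:=\{X_1,\ldots,X_n\}$ and $\Po_n:=\X_{Z_n}$, where $(Z_t)_{t>0}$ is an independent unit rate Poisson counting process.

\begin{assumption}\label{a:main}
One of the following holds.

(T) \emph{Thermodynamic limit.} The density $f$ is $C^2$ on $\R^d$, tends to zero at infinity, and has $\int|\nabla f|<\infty$. Also $nr_n^d\to a\in(0,\infty)$, the set $\{af>\la_c\}$ is non-empty and connected, and $\nabla f\neq0$ on $\{af=\la_c\}$.

(D) \emph{Dense limit.} $f=e^{-V}$, where $V$ is $C^2$ and the eigenvalues of $\nabla^2V$ are bounded away from $0$ and $\infty$. Also $nr_n^d\to\infty$, and $r_n=O(n^{-\delta})$ for some $\delta>0$.
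\end{assumption}

Put $b_n:=1$ in case (T) and $b_n:=\log(nr_n^d)$ in case (D), and define
\[
L_n:=r_n^{-1}b_n^{-1/2},\qquad M_n:=r_n^{-d}b_n^{d/2-1}.
\]
In units of $r_n$, the intensity near the front changes by a constant factor over distance $L_n$, and a layer of this thickness around the front has volume of order $M_n$.

The letters $c,C$ denote positive finite constants that do not depend on $n$ and may change from line to line. We write $x\asymp y$ if $cy\le x\le Cy$. Inequalities involving $n$ are asserted for all large $n$. The Kolmogorov distance is denoted $\dk$.

\subsection{Results for general $d$}

\begin{theorem}[The variance exceeds the mean]\label{t:alld}
Suppose Assumption \ref{a:main} holds, and let $\xi_n$ be $R_n$ or $R'_n$. Then $\E[\xi_n]\asymp M_n$ and $\Var[\xi_n]/M_n\to\infty$.
\end{theorem}

In particular, in case (T) the variance of the order $n-R_n$ of the giant component is superlinear in $n$.

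\subsection{Results for the plane}

Let $d=2$. The \emph{occupied set} of a point configuration is the union of the closed discs of radius $1/2$ centred on its points. Its complement is the \emph{vacant set}. Put $\Lambda_s:=[-s,s]^2$. For $1\le\rho\le s$, let $A_1(\rho,s)$ be the event that an occupied path crosses the annulus between $\partial\Lambda_\rho$ and $\partial\Lambda_s$. Let $A_4(\rho,s)$ be the event that four paths cross it, alternately occupied and vacant. (When $\rho=s$ both events are taken to be certain.) Writing $\PP_t$ for the law of the homogeneous Poisson process of intensity $t$, set
\[
\pi_j(\rho,s):=\PP_{\la_c}[A_j(\rho,s)],\qquad\pi_j(s):=\pi_j(1,s).
\]
Let $\ell_n$ be the smallest power of $2$ with $\ell_n^3\pi_4(\ell_n)\ge L_n$. Here $M_n=r_n^{-2}$, and we define
\begin{equation}\label{e:vdef}
v_n:=r_n^{-2}\,\pi_1(\ell_n)^2/\pi_4(\ell_n).
\end{equation}

\begin{theorem}[Variance asymptotics and CLT for $d=2$]\label{t:plane}
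Suppose $d=2$ and Assumption \ref{a:main} holds. Let $\xi_n$ be $R_n$ or $R'_n$.

(a) $\Var[\xi_n]\asymp v_n$, and $M_n^{1+c}\le v_n\le M_n^{2-c}$. Also $\Var[R_n]/\Var[R'_n]\to1$.

(b) $\dk\big((\xi_n-\E[\xi_n])/\sqrt{\Var[\xi_n]},\,N(0,1)\big)\le n^{-c}$.

(c) For every $\eps>0$, with probability tending to one, the order of the second largest component lies between $c\,\ell_n^2\pi_1(\ell_n)$ and $n^{\eps}\ell_n^2\pi_1(\ell_n)$. In particular it exceeds a power of $n$.
\end{theorem}

\begin{remark}
\begin{enumerate}
\item Theorem \ref{t:basic} is a special case of Theorems \ref{t:alld} and \ref{t:plane}.
\item On the triangular lattice the one-arm and four-arm exponents are $5/48$ and $5/4$ \cite{LSW,SW}. If they have the same values for discs, as is conjectured, then in case (T) formula \eqref{e:vdef} gives $\Var[R_n]=n^{109/84+o(1)}$. Our theorems do not depend on this conjecture.
\item For supercritical uniform points in a square, the second largest component has order only $(\log n)^2$ \cite[Chapter 10]{Pen03}.
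\end{enumerate}
\end{remark}

\subsection{Overview of proofs}

Theorem \ref{t:alld} comes from the Cram\'er--Rao inequality. The giant component can be found by exploring only its own neighbourhood. Near the front this neighbourhood is sparse, so the exploration carries little information about the density there. On the other hand, translating $f$ moves the front, and this forces the order of the giant component to respond strongly to the density near the front. A strong response with little information requires a large variance. The resulting lower bound on $\Var[R_n]/M_n$ is a discrete form of $\int(p_\infty')^2/p_\infty$, where $p_\infty$ is the percolation probability, and this diverges at $\la_c$. The idea of charging a perturbation only on the explored region is taken from work on decision trees and on percolation exponents; see \cite{OS,DM}.

For Theorem \ref{t:plane} we sort the finite clusters by diameter into dyadic classes. Each class contributes a sum of finite-range dependent terms. The variances of these sums are bounded by a sequence which grows geometrically up to diameter $\ell_n$ and then falls off rapidly. The dominant terms come from islands of diameter about $\ell_n$ along the front, each of which may or may not be attached to the giant component. There are polynomially many of them, which gives the CLT.

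Section \ref{s:prelim} contains preliminaries. Theorem \ref{t:alld} is proved in Section \ref{s:alld}, and Theorem \ref{t:plane} in Section \ref{s:plane}.

\section{Preliminaries}\label{s:prelim}

From now on Assumption \ref{a:main} is in force. We drop the subscript from $L_n,M_n,\ell_n,v_n$, and note that $n^c\le L\le Cn^{1/d}$. We dilate space by $r_n^{-1}$, keeping the names $\X_n$ and $\Po_n$. The connection distance is then $1$, and $\Po_n$ has intensity
\[
\la(x):=nr_n^df(r_nx).
\]
Put $\kappa:=(\log n)^2$. Let $B(x,s)$ denote a closed Euclidean ball.

\subsection{Geometrical tools}

\begin{lemma}\label{l:geom}
There is a constant $t_0\in(0,\la_c/8)$ such that the following hold.
\begin{enumerate}
\item[(i)] $|\nabla\la|\le C\la/L$ on $\{\la\ge\la_c/4\}$.
\item[(ii)] $|\nabla\la|\ge c/L$ and $|\nabla^2\la|\le C/L^2$ on $\{|\la-\la_c|\le2t_0\}$.
\item[(iii)] The surface integral $\int_{\{\la=\la_c+t\}}|\nabla\la|^{-1}$ is of order $M$, uniformly for $|t|\le2t_0$. Also $\int_{\{\la<\la_c/2\}}\la\ge cM$, and $\int_{\{|\la-\la_c|\le t\}}\la\le CtM$ for all $t>0$.
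\item[(iv)] For $0\le t\le2t_0$, the set $\{\la\ge\la_c+t\}$ is compact and connected, and contains a ball of radius $cL$.
\end{enumerate}
\end{lemma}

\begin{proof}
In case (T), choose $t_0$ so that $f$ has no critical point in the compact set $\{|af-\la_c|\le3t_0\}$. The gradient flow of $f$ carries the corresponding superlevel sets diffeomorphically onto one another. The assertions follow from compactness, the coarea formula and $M\asymp n$.

In case (D), we may suppose that $V$ is minimal at $0$. Then $V(y)-V(0)\asymp|y|^2$ and $|\nabla V(y)|\asymp|y|$. For $0<t<\max\la$, put $z:=b_n-V(0)-\log t$. The set $\{\la\ge t\}$ is convex, with inradius and circumradius of order $\sqrt z/r_n$. On its boundary $|\nabla\log\la|\asymp r_n\sqrt z$ and $|\nabla^2\la|\le Ctr_n^2(1+z)$. By the coarea formula, the image of the measure $\la(x)dx$ under $\la$ has density of order $r_n^{-d}z^{d/2-1}$ at $t$. These facts give (i)--(iv).
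\end{proof}

\subsection{Probabilistic tools}

We call a quantity \emph{negligible} if it is $O(n^{-K})$ for every $K$, and an event negligible if its probability is. Since $\PP[Z_n=n]=\PP[Z_n=n-1]\ge cn^{-1/2}$, an event that is negligible for $\Po_n$ is negligible for $\X_n$ and $\X_{n-1}$. Our estimates remain valid if the sample size is multiplied by a factor tending to $1$, because this does not affect Assumption \ref{a:main}.

We use the Mecke formula and the Harris--FKG inequality \cite{LP}, and the BK inequality for increasing events of a Poisson process \cite{vdB}. We write $D_yF(\X):=F(\X\cup\{y\})-F(\X)$.

\begin{lemma}\label{l:dep}
Let $(Y_i)_{i\in\Z^2}$ be a $10$-dependent random field with $\sum_i\E|Y_i|<\infty$, and put $Y:=\sum_iY_i$. For $k\ge2$,
\begin{equation}\label{e:ros}
\E|Y-\E Y|^k\le C_k\Big(\sum_i\E Y_i^2\Big)^{k/2}+C_k\sum_i\E|Y_i|^k .
\end{equation}
If $\sigma^2:=\Var[Y]\in(0,\infty)$, then
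\begin{equation}\label{e:CS}
\dk\big((Y-\E Y)/\sigma,N(0,1)\big)\le C\sigma^{-3}\sum_i\E|Y_i-\E Y_i|^3.
\end{equation}
\end{lemma}

\begin{proof}
For \eqref{e:ros}, split the field into boundedly many independent families and apply Rosenthal's inequality. For \eqref{e:CS}, see \cite[Theorem 2.6]{CS}.
\end{proof}

\subsection{Percolation estimates away from the front}

Let $p_\infty(t)$ be the probability, under $\PP_t$, that a point added at the origin belongs to an infinite component. This function is continuous on $(\la_c,\infty)$ \cite[Theorem 3.9]{MR}. By \cite[Section 3.2]{LPZ},
\begin{equation}\label{e:linear}
p_\infty(\la_c+t)\ge ct,\qquad0<t\le1.
\end{equation}
Let $\cG$ be the vertex set of the largest component, with ties broken lexicographically.

\begin{lemma}\label{l:off}
Fix $\eps\in(0,t_0]$. For each of $\Po_n$, $\X_n$ and $\X_{n-1}$, the following hold outside a negligible event.
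\begin{enumerate}
\item[(a)] $\cG$ meets $B(x,\kappa)$ whenever $\la(x)\ge\la_c+\eps$, and has no vertex in $\{\la\le\la_c-\eps\}$.
\item[(b)] Every other component with a vertex in $\{|\la-\la_c|\ge\eps\}$ has diameter less than $\kappa$.
\item[(c)] $\#\cG\ge cM$, with $c$ independent of $\eps$, and every other component has at most $\eps M$ vertices.
\end{enumerate}
Moreover, uniformly in $x$,
\begin{equation}\label{e:miss}
\PP[B(x,1)\cap\cG=\varnothing]\le Ce^{-c\la(x)}+\text{a negligible term}.
\end{equation}
\end{lemma}

\begin{proof}
Consider $\Po_n$. We use the block argument of Penrose and Pisztora \cite{PP}; see also \cite[Chapter 10]{Pen03}. Call a cube of side $b$ \emph{good} if it contains a path of diameter at least $b/2$, and all such paths in the concentric cube of side $3b$ are connected within that cube. For $t>\la_c$, the $\PP_t$-probability of being good tends to $1$ as $b\to\infty$. It stays close to $1$ for intensity functions uniformly close to $t$. For fixed large $b$, it also tends to $1$ as the minimum intensity on the larger cube tends to infinity.

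By Lemma \ref{l:geom}(i) and compactness, we can therefore choose $b$ from a fixed finite set so that, for a given $x$ with $\la(x)\ge\la_c+\eps/2$, all cubes within distance $10\kappa$ of $x$ are good with probability as close to $1$ as we wish. By the Peierls estimate, outside an event of probability $Ce^{-c\kappa}$ there is then no $*$-connected set of $c\kappa$ bad cubes in this region. In that case $B(x,\kappa/2)$ contains a path of diameter at least $\kappa/4$, and all such paths in $B(x,3\kappa)$ lie in one component.

Apply this to the points $x$ of a lattice and use Lemma \ref{l:geom}(iv). We obtain a single component $\cG^*$ that meets every ball in (a) and contains every component of diameter at least $\kappa$ with a vertex in $\{\la\ge\la_c+\eps\}$. Subcritical exponential decay \cite[Chapter 10]{Pen03} and the Mecke formula show that the components with a vertex in $\{\la\le\la_c-\eps\}$ have diameter less than $\kappa$. This proves (a) and (b) for $\cG^*$, which does not depend on $\eps$.

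Suppose $\la(x)$ is large, and divide space into cells of side $1/(2\sqrt d)$. If a point added at $x$ has a component of diameter less than $3\kappa$, then $x$ is surrounded by a $*$-connected set of empty cells within distance $4\kappa$. This has probability at most $Ce^{-c\la(x)}$. Hence \eqref{e:miss} holds for $\cG^*$.

The set $\{t_0\le\la-\la_c\le2t_0\}$ contains $cM/\kappa^d$ disjoint cubes of side $10\kappa$. In each, count the vertices of the central cube of side $\kappa$ whose components have diameter at least $\kappa$. These counts are independent, with means at least $c\kappa^d$ and second moments at most $C\kappa^{2d}$. So each exceeds $c\kappa^d$ with probability at least $c$, and a Chernoff bound gives $\#\cG^*\ge cM$.

Now apply (b) with a much smaller $\eps'$. Any other component of diameter at least $\kappa$ lies in $\{|\la-\la_c|<\eps'\}$, which contains at most $C\eps'M$ vertices. Components of smaller diameter lie in $\{\la\le\kappa\}$, by \eqref{e:miss}, and so have at most $\kappa^{d+2}$ vertices. All of this holds outside a negligible event. Thus $\cG^*=\cG$, and (c) holds.

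Statements (a)--(c) transfer to binomial input. So does \eqref{e:miss}, because $\Po_{n/2}\subset\X_{n-1}$ outside a negligible event.
\end{proof}

\subsection{Near-critical estimates in the plane}

In this subsection $d=2$. A \emph{cluster} is a component of the occupied set. Clusters correspond to components of the graph. For $s\ge1$ put
\[
\alpha(s):=\frac1{s^2\pi_4(s)},\qquad m(s):=s^2\pi_1(s).
\]
These are the width of the critical window and the mass of a large cluster at scale $s$. We use the following form, for discs, of Kesten's near-critical theory \cite{Kesten}.

\begin{proposition}\label{p:known}
There is $c_0>0$ such that the following hold for $1\le\rho\le s$.
\begin{enumerate}
\item[(a)] For each $K$, a $Ks\times s$ rectangle has a lengthwise occupied crossing with $\PP_t$-probability at least $c(K)$ if $t\ge\la_c$. The same holds for vacant crossings if $t\le\la_c+c_0\alpha(s)$.
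\item[(b)] $\pi_4(s)\asymp\pi_4(\rho)\pi_4(\rho,s)$, and $\pi_4(\rho,s)\ge c(\rho/s)^{2-c}$.
\item[(c)] $\PP_t[A_4(1,\rho)]\le C\pi_4(\rho)$ if $|t-\la_c|\le c_0\alpha(s)$.
\item[(d)] For each $\delta>0$ there is $K$ such that the $\PP_t$-probability of an occupied crossing of $\Lambda_s$ is at least $1-\delta$ if $t\ge\la_c+K\alpha(s)$, and at most $\delta$ if $t\le\la_c-K\alpha(s)$.
\end{enumerate}
\end{proposition}

\begin{proof}
See \cite[Section 2]{MS}. For crossings at $\la_c$ see also \cite[Theorem 1.1]{ATT}, and for quasi-multiplicativity see \cite[Theorem 1.3]{BPY}.
\end{proof}

We record some consequences. By (b),
\begin{equation}\label{e:alpha}
c(s/\rho)^c\le\alpha(\rho)/\alpha(s)\le C(s/\rho)^2.
\end{equation}
Hence $\alpha(\ell)\asymp\ell/L$ and $L^{1/3}\le\ell\le L^{1-c}$.

Next, (d), the RSW theorem \cite{KST} and the usual finite-size criterion give exponential decay on the scale $\rho$ as soon as $|t-\la_c|\ge K\alpha(\rho)$. Take the smallest such $\rho$ and use \eqref{e:alpha}; for large $t$, use a Peierls bound instead. For $t\ge\la_c+\eps$ we obtain
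\begin{equation}\label{e:decay}
\PP_t[\text{a vacant path of diameter at least $s$ meets }\Lambda_s]\le C\exp\big(-c(\eps/\alpha(s))^c\big).
\end{equation}
The same bound holds for occupied paths when $t\le\la_c-\eps$.

By (a) and FKG, for $t\ge\la_c$ the one-arm probabilities are quasi-multiplicative, and they change by a bounded factor when either radius does. We also have
\begin{equation}\label{e:41}
\pi_4(\rho,s)\le C(\rho/s)^c\,\pi_1(\rho,s)^2,\qquad\pi_1(\rho,s)\ge c(\rho/s)^{1-c}.
\end{equation}
Indeed, on $A_4(\rho,s)$ the event $A_1(\rho+1,s-1)$ occurs twice, using disjoint sets of discs. This is an increasing event, of probability at most $C\pi_1(\rho,s)^2$ by BK. There is also a vacant crossing of the annulus. This is a decreasing event, of probability at most $C(\rho/s)^c$ by (a). So FKG gives the first inequality, and the second then follows from (b).

The next two lemmas are counterparts of standard lattice estimates.

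\begin{lemma}\label{l:stab}
If $t\le\la_c+c_0\alpha(s)$, then $\PP_t[A_1(1,\rho)]\le C\pi_1(\rho)$ for $1\le\rho\le s$.
\end{lemma}

\begin{proof}
We may assume $t\ge\la_c$. On the torus of side $10\rho$, let $p(t)$ be the probability that $\Lambda_1$ meets a cluster containing a non-contractible loop. By box crossing and FKG, $p(t)\asymp\PP_t[A_1(1,\rho)]$. By Russo's formula, $p'(t)$ is the integral over $y$ of the probability that adding a disc at $y$ causes this event to occur.

Suppose this happens for some $y$ with $z:=\|y\|_\infty\ge100$, and put $z':=\min(z,\rho)/4$. The new disc must join two distinct clusters of the square $y+\Lambda_{z'}$ that reach its boundary. So the translate of $A_4(1,z')$ by $y$ occurs. The event $A_1(1,z'/2)$ occurs too, and so does $A_1(2z,\rho)$ if $2z\le\rho$. These events are independent, so their intersection has probability at most $Cp(t)\pi_4(z')$. For $z<100$ the probability is at most $Cp(t)$.

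Integrating over $y$ and using \eqref{e:alpha}, we get $p'(t)\le Cp(t)/\alpha(s)$. Now integrate in $t$.
\end{proof}

\begin{lemma}\label{l:mom}
Let $Q$ be a square of side $s\ge1$. Let $N_Q$ count the points in $Q$ whose clusters have diameter at least $s$. If $\eps\ge0$ and $t\le\la_c+\eps$, then under $\PP_t$, for each integer $k\geq1$,
\[
\|N_Q\|_k\le C_k\,m(s)\,(1+\eps/\alpha(s))^C.
\]
\end{lemma}

\begin{proof}
First let $\eps\le c_0\alpha(s)$. We bound the $j$th factorial moment by the Mecke formula. Add points $x_1,\ldots,x_j\in Q$. Let $d_i$ be the minimum of $s$ and the distance from $x_i$ to the nearest other added point. If all the added points are counted, then $A_1(1,d_i/4)$ occurs around each $x_i$ with $d_i\ge5$, and these events are independent. By Lemma \ref{l:stab} and \eqref{e:41}, the probability is at most
\[
C\pi_1(s)^j\prod_{i\le j}(s/d_i)^{1-c}.
\]
The nearest neighbour graph of the $x_i$ is a forest, and each of its edges appears at most twice in this product. Also $\int_Q(s/|x-y|)^{2-2c}dy\le Cs^2$. Summing over forests and integrating out leaves one at a time gives the bound $C_jm(s)^j$. Since $m(s)\ge c$, the result follows in this case.

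For larger $\eps$, divide $Q$ into equal squares of side $\rho\geq1$, with $\rho$ as large as possible subject to $\eps\le c_0\alpha(\rho)$. Then $\|N_Q\|_k\le C(s/\rho)^2m(\rho)$. Moreover $m(\rho)\le Cm(s)$, and $s/\rho\le C(\eps/\alpha(s))^C$ by \eqref{e:alpha}. If there is no such $\rho$, bound $N_Q$ by the number of points in $Q$.
\end{proof}

\section{The variance in general dimension}\label{s:alld}

We work with binomial input until the end of this section.

\subsection{An information inequality}

Fix a ball $B$ of radius $\kappa$ centred at a point where $\la=\la_c+t_0$. Put
\[
U:=\{\la\ge\la_c/2\},\qquad F:=\{|\la-\la_c|\le t_0/2\}.
\]
For a configuration $\X$, let $\cC$ be the union of those components of the graph on $\X\cap U$ that meet $B$, and let $S:=\#\cC$. The region inspected in finding $\cC$ is
\[
\Omega:=U\cap\Big(B\cup\bigcup_{x\in\cC}B(x,1)\Big).
\]
By Lemma \ref{l:off}, outside a negligible event $\cG\subset\cC$, and $\cC\setminus\cG$ lies within distance $\kappa$ of $B$. Hence
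\begin{equation}\label{e:SR}
\big|\sqrt{\Var[S(\X_n)]}-\sqrt{\Var[R_n]}\big|\le C\kappa^d.
\end{equation}
Define
\[
u(x):=\PP[x\in\Omega(\X_{n-1})],\qquad\chi(y):=\E[D_yS(\X_{n-1})]\ge0.
\]

\begin{lemma}\label{l:CR}
For any finite family of disjoint sets $E_k\subset F$ of positive volume,
\[
\sum_k\frac{(\int_{E_k}\chi)^2}{\int_{E_k}u}\le C\,\Var[S(\X_n)].
\]
\end{lemma}

\begin{proof}
Let $\varphi:=\la/n$ be the density of a sample point. Let $h\ge0$ be bounded and supported in $F$. For small $|\tau|$, put $\varphi_\tau:=\varphi\,(1+\tau h-\tau\beta\1_{U^c})$, where the constant $\beta$ is chosen so that $\int\varphi_\tau=1$. Since $\chi$ vanishes on $U^c$,
\begin{equation}\label{e:resp}
\frac{d}{d\tau}\E_\tau[S(\X_n)]\Big|_{\tau=0}=\int\la h\chi.
\end{equation}

A set of sample points which is connected to $B$ within $U$ equals $\cC$ precisely when all the other sample points avoid the corresponding region $\Omega$. So the likelihood of $\cC$, as a function of $\tau$, is proportional to
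\[
\prod_{x\in\cC}(1+\tau h(x))\;\Big(1-\int_\Omega\varphi-\tau\int_\Omega h\varphi\Big)^{n-S}.
\]
Differentiating its logarithm twice, we find that the Fisher information at $\tau=0$ is
\[
I=\E\sum_{x\in\cC}h(x)^2+\E\bigg[(n-S)\Big(\frac{\int_\Omega h\varphi}{1-\int_\Omega\varphi}\Big)^2\bigg].
\]

A sample point belongs to $\cC$ if and only if it lies in the region $\Omega$ of the other $n-1$ points. If it does not, then the two regions $\Omega$ are the same. Therefore, with $\Omega':=\Omega(\X_{n-1})$,
\[
I=\int\la h^2u+n\,\E\bigg[\frac{(\int_{\Omega'}h\varphi)^2}{1-\int_{\Omega'}\varphi}\bigg]
\le\Big(1+\frac{\int_F\varphi}{\int_{U^c}\varphi}\Big)\int\la h^2u\le C\int\la h^2u.
\]
Here we used the Cauchy--Schwarz inequality and Lemma \ref{l:geom}(iii).

Since $S$ is a function of $\cC$, the Cram\'er--Rao inequality bounds the square of \eqref{e:resp} by $I\,\Var[S]$. As $\la\asymp1$ on $F$, this gives $(\int h\chi)^2\le C\Var[S]\int h^2u$. Take $h$ equal to $\int_{E_k}\chi/\int_{E_k}u$ on $E_k$, and zero elsewhere.
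\end{proof}

For fixed $\eps\in(0,t_0/2)$ we have, uniformly over $x\in F$,
\begin{align}
u(x)&=p_\infty(\la(x))+o(1)&&\text{if }|\la(x)-\la_c|\ge\eps,\label{e:u1}\\
u(x)&\le p_\infty(\la_c+\eps)+o(1)&&\text{if }\la(x)\le\la_c+\eps.\label{e:u2}
\end{align}
To see this, add a point at $x$ and use Lemma \ref{l:off}, ignoring negligible events. If $x\in\Omega$, then the component of $x$ has diameter at least $3\kappa$. The converse holds when $|\la(x)-\la_c|\ge\eps$. The event that this diameter is at least $3\kappa$ is increasing and is determined within $B(x,4\kappa)$. In that ball, for any fixed $\delta>0$, the sample lies with high probability between homogeneous processes of intensities $\la(x)\pm\delta$. Now use the continuity of $p_\infty$ away from $\la_c$.

\subsection{Moving the front}

Put $\Theta(t):=(\la_c+t)p_\infty(\la_c+t)$. This function is nondecreasing, and vanishes for $t<0$. We allow the measure $d\Theta$ to have an atom at $0$.

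\begin{lemma}\label{l:flux}
Let $[t_1,t_2]\subset(t_1',t_2')\subset(-t_0/2,t_0/2)$ be fixed intervals, and let $E:=\{t_1'<\la-\la_c<t_2'\}$. Then
\[
\liminf_{n\to\infty}M^{-1}\int_E\chi\ge c\,(\Theta(t_2)-\Theta(t_1)),
\]
where $c$ does not depend on the intervals.
\end{lemma}

\begin{proof}
Choose a smooth function $g$ with values in $[0,1]$, equal to $1$ on $[t_1,t_2]$ and compactly supported in $(t_1',t_2')$. Define the vector field $\psi:=L\,g(\la-\la_c)\nabla\la$. By Lemma \ref{l:geom}, $|\psi|\le C$ and $|\dv\psi|\le C_g/L$. Put $\Psi(\X):=\sum_{x\in\cG(\X)}\psi(x)$.

We compute the divergence at $z=0$ of $z\mapsto\E[\Psi(\X_n+z)]$ in two ways. First, $\cG(\X_n+z)=\cG(\X_n)+z$. Second, $\X_n+z$ is a sample from $\varphi(\cdot-z)$, where $\nabla\varphi$ is integrable with integral zero. Comparing the two derivatives gives
\begin{equation}\label{e:ward}
\E\sum_{x\in\cG(\X_n)}\dv\psi(x)=-\int\nabla\la(y)\cdot\E[D_y\Psi(\X_{n-1})]\,dy.
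\end{equation}

Consider the right-hand side. Outside a negligible event for $\X_{n-1}$, Lemma \ref{l:off} gives the following for all $y$. The point $y$ is adjacent to boundedly many components, so by part (c) the new largest component contains the old one. Its additional vertices, if any, are $y$ and the other components adjacent to $y$. By part (b), a component other than $\cG$ that meets the support of $\psi$ lies in $E$, together with its $1$-neighbourhood. So if an additional vertex lies in the support of $\psi$, then $y\in E$ and that vertex is counted by $D_yS$. Thus $|D_y\Psi|\le C\1_E(y)D_yS$. Since $\int|\nabla\la|\le Cn$, the right-hand side of \eqref{e:ward} is at most $CL^{-1}\int_E\chi$ in absolute value, up to a negligible term.

Up to a negligible term, the left-hand side equals $\int\la u\dv\psi$. By \eqref{e:u1} and Lemma \ref{l:geom}(iii), this is $\int\Theta(\la-\la_c)\dv\psi+o(M/L)$. Applying the divergence theorem to the superlevel sets of $\la$, and then Lemma \ref{l:geom}(ii) and (iii), we obtain
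\[
-\int\Theta(\la-\la_c)\dv\psi=L\int g(t)\Big(\int_{\{\la=\la_c+t\}}|\nabla\la|\Big)d\Theta(t)\ge\frac{cM}{L}\int g\,d\Theta.
\]
The result follows.
\end{proof}

\subsection{Proof of Theorem \ref{t:alld}}

By \eqref{e:miss} and Lemma \ref{l:geom}(iii), $\E[\xi_n]\le C\int\la e^{-c\la}+o(1)\le CM$. The isolated vertices in $F$ give $\E[\xi_n]\ge cM$.

Suppose that $\Var[R_n]/M$ is bounded along a subsequence. By \eqref{e:SR}, so is $\Var[S]/M$. For $k\ge k_0$, with $k_0$ large, put $\eps_k:=2^{-k}$ and $\Theta_k:=\Theta(\eps_k)$, and let
\[
E_k:=\{\eps_{k+2}<\la-\la_c<\eps_{k-1}\},\qquad E_k':=\{|\la-\la_c|<\eps_{k-1}\}.
\]
For fixed $k$ and large $n$, the integral of $u$ over either set is at most $CM\eps_k\Theta_{k-1}$, by \eqref{e:u2}. By Lemma \ref{l:flux},
\[
\int_{E_k}\chi\ge cM(\Theta_k-\Theta_{k+1})-o(M),\qquad\int_{E_k'}\chi\ge cM\Theta_k-o(M).
\]
Apply Lemma \ref{l:CR} to each $E'_k$ on its own, and to finite families of the $E_k$ with $k$ in one residue class modulo $3$. Let $n\to\infty$ along the subsequence. We find a finite $K$ such that
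\begin{equation}\label{e:two}
\sup_{k\ge k_0}\frac{\Theta_k^2}{\eps_k\Theta_{k-1}}\le K,\qquad
\sum_{k\ge k_0}\frac{(\Theta_k-\Theta_{k+1})^2}{\eps_k\Theta_{k-1}}\le K.
\end{equation}

With $x_k:=\Theta_k/\eps_k$, the first bound reads $x_k^2\le2Kx_{k-1}$. So $(x_k)$ is bounded, and in particular $\Theta_k\to0$. The second bound now gives $\Theta_k-\Theta_{k+1}=o(\eps_k)$. Summing, we get $\Theta_k=o(\eps_k)$, which contradicts \eqref{e:linear}. Hence $\Var[R_n]/M\to\infty$.

The same holds for any sequence of sample sizes asymptotic to $n$. Therefore $\Var[R'_n\mid Z_n=j]/M\to\infty$ uniformly over $|j-n|\le n^{3/4}$, and so $\Var[R'_n]/M\to\infty$. \qed

\section{Asymptotics of variances in the plane}\label{s:plane}

Now let $d=2$. We work with $\Po_n$ until Lemma \ref{l:depo}. For a square $Q$, write $KQ$ for the concentric square with $K$ times the side. Let $\ell'$ be a power of $2$ of order $\ell(\log n)^{K_0}$, where $K_0$ is a large constant. Then $\ell'\le L^{1-c}$. Put
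\[
J(s):=M\alpha(s)/s^2,\qquad v(s):=J(s)m(s)^2=M\pi_1(s)^2/\pi_4(s).
\]
For $s\le\ell$, one should think of $J(s)$ as the number of squares of side $s$ that are near-critical at their own scale. We have $v=v(\ell)$ and $J(\ell)\asymp M/(L\ell)\ge L/\ell$. By \eqref{e:alpha}, $J(s)\ge1$ for $s\le\ell'$. By \eqref{e:41} and Proposition \ref{p:known}(b),
\begin{equation}\label{e:vgrow}
c(s/\rho)^c\le v(s)/v(\rho)\le C(s/\rho)^2,\qquad1\le\rho\le s.
\end{equation}
In particular $v\ge cM\ell^c$. Also $v\le CM\ell^3/L\le CM^2(\ell/L)^3$. Hence
\begin{equation}\label{e:vpoly}
M^{1+c}\le v\le M^{2-c}.
\end{equation}

\subsection{Estimates for large clusters}

For $w>0$ put $D_w:=\{\la\ge\la_c+w/L\}$ and $D_w^*:=\{\la\le\la_c-w/L\}$. The next lemma says that a finite cluster cannot run far along the front. It plays the role of the uniqueness of the front in \cite{Nolin}.

\begin{lemma}\label{l:large}
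There is $\beta\in(0,1)$ with the following property. Let $Q$ be a square of side $s\in[\ell,\ell']$, and let $w:=\ell(s/\ell)^\beta$. Outside an event of probability $C\exp(-c(s/\ell)^c)$:
\begin{enumerate}
\item[(a)] no vacant path of diameter at least $w$ meets $D_w\cap10Q$;
\item[(b)] every cluster of diameter at least $s$ that meets $Q$ also meets $D_w$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume $s/\ell$ is large. Within distance $cw$ of $D_w$ we have $\la\ge\la_c+w/(2L)$. Also $(w/L)/\alpha(cw)\ge cw/\ell$. Thus \eqref{e:decay} and a union bound over $C(s/w)^2$ squares give (a). In the same way we may assume that no occupied path of diameter at least $w$ meets $D_w^*\cap10Q$.

If (b) then fails, there is an occupied path $\gamma\subset3Q$, of diameter at least $s/2$, which runs between $D_w$ and $D^*_w$ and whose cluster misses $D_w$. By Lemma \ref{l:geom}(ii), $L\nabla\la$ is constant on $10Q$ up to $o(1)$. So the region between $D_w$ and $D_w^*$ is there a strip of width $O(w)$, bounded by two graphs of small slope. Place points $z_i$ along $\{\la=\la_c\}$ at spacing $3Kw$, with $K$ a large constant.

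Consider the process restricted to $B(z_i,Kw+1)$. Call $z_i$ \emph{blocked} if $B(z_i,Kw)$ contains a path from $D_w^*$ to $D_w$ on which every occupied point belongs to a cluster of the restricted process that meets $D_w$. These events are independent, and $\gamma$ cannot pass a blocked $z_i$. We claim that
\begin{equation}\label{e:block}
\PP[z_i\text{ is blocked}]\ge c(\ell/w)^C.
\end{equation}

Let $e$ be the direction of $\nabla\la(z_i)$. Let $\ell_0:=c_1\ell$, with $c_1$ so small that $\la\le\la_c+c_0\alpha(\ell_0)$ on $B(z_i,100\ell_0)$. Put $z':=z_i+10\ell_0e$. Define two events.
\begin{itemize}
\item $H$: an occupied circuit in $B(z',5\ell_0)$ surrounds $B(z',\ell_0)$, and is joined to $D_w$ by an occupied path in $B(z_i,Kw)$.
\item $H^*$: a vacant path in $B(z_i,Kw)$ joins $B(z',\ell_0)$ to $D_w^*$.
\end{itemize}
Each can be built from $O(1+\log(w/\ell))$ crossings of rectangles of bounded aspect ratio. For $H$, take the rectangles in a cone about $e$, where $\la\ge\la_c$. For $H^*$, take them in $B(z_i,100\ell_0)$ and in a cone about $-e$, where $\la\le\la_c$. By Proposition \ref{p:known}(a) and FKG, both events have probability at least $c(\ell/w)^C$.

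Let $\cD$ be the set of points of the restricted process whose clusters meet $D_w$. It determines $H$. Given $\cD$, the remaining points form a Poisson process with intensity $\la$ on a subset of the ball. Since $H^*$ is decreasing, it holds for the remaining points with conditional probability at least $\PP[H^*]$. When both events occur, follow the path given by $H^*$ from $D_w^*$ until it meets the circuit, and then continue to $D_w$ through the discs of $\cD$. This shows that $z_i$ is blocked, and proves \eqref{e:block}.

The path $\gamma$ passes at least $cs/w$ consecutive points $z_i$. Its existence therefore has probability at most $C(s/w)\exp(-c(s/w)(\ell/w)^C)$. This is of the required form if $\beta$ is small.
\end{proof}

Let $W$ be the number of points whose clusters have diameter less than $\ell'$.

\begin{lemma}\label{l:W}
If $K_0$ is large, then $R'_n=W$ outside a negligible event.
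\end{lemma}

\begin{proof}
By Lemma \ref{l:off}, $\cG$ has diameter at least $cL>\ell'$, and every cluster of diameter at least $\ell'$ meets $\{\la\ge\la_c/2\}$. Cover this set by polynomially many squares of side $\ell'$, and apply Lemma \ref{l:large} to each. If there were two clusters of diameter at least $\ell'$, both would meet $D_w$. They would be separated by a vacant circuit of diameter at least $\ell'$. This circuit would meet the connected set $D_w$, contradicting Lemma \ref{l:large}(a).
\end{proof}

\subsection{Variance estimates: upper bound}

For $s\in\{1,2,4,\ldots,\ell'\}$, let $\cQ_s$ be the partition of the plane into dyadic squares of side $s$. For $Q\in\cQ_s$, let $Y_Q$ count the points in $Q$ whose clusters have diameter in $[s,2s)$. Then $Y_Q$ is determined by the process in $10Q$, and
\[
W=\sum_{s<\ell'}\ \sum_{Q\in\cQ_s}Y_Q.
\]

\begin{lemma}\label{l:Y}
For each integer $k\ge1$ and each dyadic $s<\ell'$, with constants depending on $k$,
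\[
\sup_{Q\in\cQ_s}\E Y_Q^k\le Cm(s)^k,\qquad
\sum_{Q\in\cQ_s}\E Y_Q^k\le CJ(s)m(s)^ke^{-c(s/\ell)^c}.
\]
If the sum is restricted to squares meeting $\{\la>2\la_c\}$, it is at most $CMe^{-cs^c}$.
\end{lemma}

\begin{proof}
First suppose that $10Q$ meets $\{\la\ge\la_c/2\}$, and put $T_Q:=\min_{10Q}|\la-\la_c|/\alpha(s)$. By \eqref{e:alpha}, $s/L\le C\alpha(s)(1+s/\ell)^3$. So by Lemma \ref{l:geom}(i),
\begin{equation}\label{e:osc}
\max_{10Q}|\la-\la_c|\le C\alpha(s)(1+T_Q)(1+s/\ell)^3.
\end{equation}
Now $Y_Q\le N_Q$, and $N_Q$ is increasing and determined in $10Q$. Hence Lemma \ref{l:mom} gives
\[
\|Y_Q\|_{2k}\le Cm(s)(1+T_Q)^C(1+s/\ell)^C.
\]

If $Y_Q>0$, then $6Q$ contains a cluster of diameter at least $s$ that meets $Q$, and a vacant circuit around it. By \eqref{e:decay} or its occupied version, this has probability at most $C\exp(-cT_Q^c)$. For $s\ge\ell$ it is also incompatible with the conclusions of Lemma \ref{l:large}. Indeed the cluster would meet $D_w$, and then so would the circuit, because $D_w$ is connected and has diameter at least $cL$. Combining the two probability bounds with the Cauchy--Schwarz inequality, we get
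\[
\E Y_Q^k\le Cm(s)^k\exp\big(-cT_Q^c-c(s/\ell)^c\big).
\]

By \eqref{e:osc} and Lemma \ref{l:geom}(iii), at most $C(1+T)(1+s/\ell)^3J(s)$ of these squares have $T_Q\le T$. Summing over dyadic $T$ gives the stated bound on their contribution. A square meeting $\{\la>2\la_c\}$ has $T_Q\ge c/\alpha(s)\ge cs^c$, which gives the last assertion.

For the remaining squares, $\la<\la_c/2$ on $10Q$. The Mecke formula and subcritical decay give $\E Y_Q^k\le Ce^{-cs^c}\int_Q\la$. Their total contribution is at most $CMe^{-cs^c}$, which is within the stated bound.
\end{proof}

Apply \eqref{e:ros} at each scale. Since $J(s)\ge1$, Lemma \ref{l:Y} and \eqref{e:vgrow} give, for each integer $k\ge2$,
\begin{equation}\label{e:upper}
\|W-\E W\|_k\le C_k\sum_{s<\ell'}\sqrt{v(s)}\,e^{-c(s/\ell)^c}\le C_k\sqrt v.
\end{equation}

\subsection{Variance estimates: lower bound}

Let $s:=c_1\ell$. Let $\{z_j\}$ be a maximal $20s$-separated subset of $\{Ks/L\le\la-\la_c\le2Ks/L\}$. Choose first $K$ large and then $c_1$ small, so that
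\[
\la_c\le\la\le\la_c+c_0\alpha(s)\quad\text{on each square }z_j+\Lambda_{10s}.
\]
By Lemma \ref{l:geom}(iii), there are at least $cM/(Ls)\ge cJ(\ell)$ points $z_j$. Let $V_j$ be the event that a vacant circuit in $z_j+(\Lambda_{4s}\setminus\Lambda_{3s})$ surrounds $z_j$. These events are independent and decreasing, and $\PP[V_j]\ge c$.

\begin{lemma}\label{l:lower}
$\Var[W]\ge cv$.
\end{lemma}

\begin{proof}
Let $N$ count the points in $\{\la\le2\la_c\}$, and let $S'$ count those among them whose clusters have diameter at least $\ell'$. Then $W=N-S'+W'$, where $W'$ is the contribution to $W$ from $\{\la>2\la_c\}$. We have $\Var[N]\le CM$. The last assertion of Lemma \ref{l:Y}, with \eqref{e:ros}, gives $\Var[W']\le CM$. By \eqref{e:vpoly}, it suffices to show that $\Var[S']\ge cv$.

Let $S_j$ be the contribution to $S'$ from $z_j+\Lambda_s$. Then $S_j=0$ on $V_j$, and $S'-S_j$ is increasing. So by FKG,
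\[
-\Cov(S',\1_{V_j})\ge-\Cov(S_j,\1_{V_j})=\PP[V_j]\,\E S_j.
\]
Since the $V_j$ are independent, Bessel's inequality gives $\Var[S']\ge c\sum_j(\E S_j)^2$.

It remains to show that $\E S_j\ge cm(\ell)$. Add a point $x\in z_j+\Lambda_s$. With probability at least $c\pi_1(s)$, its cluster reaches $z_j+\partial\Lambda_{2s}$ and contains a circuit in $z_j+(\Lambda_{2s}\setminus\Lambda_s)$ around $z_j$. Join this circuit to distance $2\ell'$ by a chain of rectangle crossings in a cone about $\nabla\la(z_j)$, using boundedly many rectangles of each size $2^is$. On those of size $2^is$ we have $\la\ge\la_c+c2^is/L$. By Proposition \ref{p:known}(a) and \eqref{e:decay}, each of them is crossed with probability at least
\[
\max\big(c,\,1-C\exp(-c2^{ci})\big).
\]
The product of these numbers is bounded below. By FKG, $x$ is counted by $S_j$ with probability at least $c\pi_1(s)$. The Mecke formula gives $\E S_j\ge cm(\ell)$, and hence $\Var[S']\ge cJ(\ell)m(\ell)^2=cv$.
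\end{proof}

\subsection{Proof of convergence in distribution}

\begin{proposition}[Poisson input]\label{p:CLT}
We have $\Var[R'_n]\asymp v$, and
\[
\dk\Big(\frac{R'_n-\E R'_n}{\sqrt{\Var[R'_n]}},N(0,1)\Big)\le(\log n)^C(\ell/L)^{1/2}.
\]
\end{proposition}

\begin{proof}
By Lemma \ref{l:W} we may replace $R'_n$ by $W$. The variance is given by \eqref{e:upper} and Lemma \ref{l:lower}.

For $B\in\cQ_{\ell'}$ put
\[
W_{B,s}:=\sum_{Q\in\cQ_s,\,Q\subset B}(Y_Q-\E Y_Q),\qquad W_B:=\sum_{s<\ell'}W_{B,s}.
\]
The $W_B$ form a $10$-dependent field with sum $W-\E W$. By Lemma \ref{l:Y} and \eqref{e:41},
\[
\sum_{Q\in\cQ_s,\,Q\subset B}\E Y_Q^2\le C(\ell'/s)^2m(s)^2\le Cm(\ell')^2.
\]
So \eqref{e:ros} and Lemma \ref{l:Y} give
\[
\sum_B\E|W_{B,s}|^3\le Cm(\ell')\sum_{Q\in\cQ_s}\E Y_Q^2+C\sum_{Q\in\cQ_s}\E Y_Q^3\le Cm(\ell')\,v(s)\,e^{-c(s/\ell)^c}.
\]
There are $O(\log n)$ scales, and $m(\ell')\le(\log n)^Cm(\ell)$. Hence $\sum_B\E|W_B|^3\le(\log n)^Cm(\ell)v$. Now apply \eqref{e:CS}, noting that $m(\ell)/\sqrt v=J(\ell)^{-1/2}\le C(\ell/L)^{1/2}$.
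\end{proof}

To pass to binomial input, we use the fact that a small change in the sample size acts near the front as a small translation.

\begin{lemma}\label{l:depo}
$\|R_n-R'_n\|_2\le n^{-c}\sqrt v$.
\end{lemma}

\begin{proof}
Put $\delta_n:=n^{-1/2}\log n$ and $\omega^\pm:=\Po_{(1\pm\delta_n)n}$. Let $\zeta(x,\omega)$ be the indicator that the cluster of $x$ in $\omega\cup\{x\}$ has diameter less than $\ell'$. It is decreasing in $\omega$. Put $q^\pm(x):=\E\,\zeta(x,\omega^\pm)$.

Outside a negligible event, both $\X_n$ and $\Po_n$ lie between $\omega^-$ and $\omega^+$, and the conclusion of Lemma \ref{l:W} holds for both. Then $R_n$ and $R'_n$ lie between $\sum_{x\in\omega^-}\zeta(x,\omega^+)$ and $\sum_{x\in\omega^+}\zeta(x,\omega^-)$. By the Mecke formula,
\begin{equation}\label{e:L1}
\E|R_n-R'_n|\le\int\la(q^--q^+)+2\delta_n\int\la q^-+o(1).
\end{equation}
By \eqref{e:miss}, $q^-\le Ce^{-c\la}$ up to a negligible term. So the second term is $O(\delta_nM)$.

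Suppose $|\la(x)-\la_c|\ge t_0$. By Lemma \ref{l:off}, outside a negligible event the cluster of $x$ in $\omega^-\cup\{x\}$ has diameter either less than $3\kappa$ or more than $\ell'$. In the first case it can grow only if $\omega^+\setminus\omega^-$ meets $B(x,4\kappa)$. Thus $q^--q^+\le C\delta_n\kappa^2(1+\la)q^-$ at $x$, up to a negligible term. These $x$ contribute $O(\delta_n\kappa^2M)$ to \eqref{e:L1}.

Cover $\{|\la-\la_c|\le t_0\}$ by $O(M/L^2)$ squares $Q$ of side $cL$. If $c$ is small, then for each $Q$ there is a unit vector $e$ with $e\cdot\nabla\la\ge c/L$ on $3Q$. Let $\sigma:=C\delta_nL$, with $C$ large. Then $(1+\delta_n)\la(y)\le(1-\delta_n)\la(y+\sigma e)$ for $y\in2Q$. Since $\zeta(x,\cdot)$ is decreasing and determined within distance $\ell'+1$ of $x$, we get $q^+(x)\ge q^-(x+\sigma e)$ for $x\in Q$. Consequently
\[
\int_Q(q^--q^+)\le\int_Q\big(q^-(x)-q^-(x+\sigma e)\big)\,dx\le C\sigma L.
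\]
These squares contribute $O(\delta_nM)$ in all. Since $M\le Cn$, we conclude from \eqref{e:vpoly} that
\[
\|R_n-R'_n\|_1\le C(\log n)^5\sqrt M\le n^{-c}\sqrt v.
\]

Finally, conditioning \eqref{e:upper} on $Z_n=n$ gives $\|R_n-\E W\|_k\le C_kn^{1/(2k)}\sqrt v$ for every $k$. So $\|R_n-R'_n\|_4\le n^{\eps}\sqrt v$ for every $\eps>0$. The lemma follows from $\|\cdot\|_2\le\|\cdot\|_1^{1/3}\|\cdot\|_4^{2/3}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:plane}]
Part (a) follows from \eqref{e:vpoly}, Proposition \ref{p:CLT} and Lemma \ref{l:depo}.

Part (b) for $R'_n$ follows from Proposition \ref{p:CLT}, since $\ell\le L^{1-c}$. By Lemma \ref{l:depo}, the standardized versions of $R_n$ and $R'_n$ differ by at most $n^{-c}$ in $L^2$. By Chebyshev's inequality and the boundedness of the normal density, (b) holds for $R_n$ too, with a smaller $c$.

For (c), we show that each bound fails with negligible probability for $\Po_n$, and hence also for $\X_n$. By Lemma \ref{l:Y} with $k$ large, outside a negligible event every $Y_Q$ is at most $n^{\eps/2}m(\ell)$. A cluster of diameter in $[s,2s)$ meets at most nine squares of $\cQ_s$. Together with Lemma \ref{l:W}, this gives the upper bound.

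For the lower bound, use the points $z_j$ and the scale $s=c_1\ell$ chosen before Lemma \ref{l:lower}. If there is an occupied circuit in $z_j+(\Lambda_{2s}\setminus\Lambda_s)$ around $z_j$, let $N_j$ count the points of $z_j+\Lambda_s$ that are joined to $z_j+\partial\Lambda_{2s}$. Otherwise let $N_j:=0$. The counted points all lie in one cluster. We have $\E N_j\ge cm(\ell)$ by FKG, and $\E N_j^2\le Cm(\ell)^2$ by Lemma \ref{l:mom}. Hence $\PP[N_j\ge cm(\ell)]\ge c$. This event is independent of $V_j$, and on $V_j$ the cluster is not that of $\cG$. There are at least $n^c$ independent trials $j$, so one of them succeeds outside a negligible event. Lastly, $m(\ell)\ge c\ell\ge n^c$ by \eqref{e:41}.
\end{proof}

\appendix
\section{Index of notation}

Section 1 introduces $G(\X,r)$, $R_n$, $R'_n$ and $\la_c$. Section \ref{s:results} introduces $\X_n$, $\Po_n$, $Z_n$, $b_n$, $L_n$, $M_n$, $\dk$, $\Lambda_s$, $A_j$, $\PP_t$, $\pi_j$, $\ell_n$ and $v_n$.

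Section \ref{s:prelim} introduces $\la(\cdot)$, $\kappa$, $t_0$, $D_y$, $p_\infty$, $\cG$, $\alpha(\cdot)$, $m(\cdot)$, $c_0$ and $N_Q$, and the term \emph{negligible}.

Section \ref{s:alld} introduces $U$, $F$, $\cC$, $S$, $\Omega$, $u$, $\chi$ and $\Theta$. Section \ref{s:plane} introduces $\ell'$, $J(\cdot)$, $v(\cdot)$, $D_w$, $D_w^*$, $W$, $\cQ_s$ and $Y_Q$.

\end{document}
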